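# On the Query Complexity of Fairness Hierarchies in Cake Cutting: From Quartic to Quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fair cake cutting for $n$ agents in the Robertson–Webb query model. Mehra and Psomas introduced the Complement Harmonically Bounded (CHB) hierarchy, which lies between proportionality and envy-freeness. A complete allocation is CHB-$k$ if each member of each set $S$ of at most $k$ agents values the pieces held by $S$ at $1/(n-|S|+1)$ or more. They showed that (i) CHB-$n$ can be achieved with $O(n^4)$ queries, and (ii) CHB-$2$ already needs $\Omega(n^2)$ queries.

We close this gap with a deterministic algorithm that finds a CHB-$n$ allocation using $O(n^2)$ queries. The query complexity of CHB-$k$ is therefore $\Theta(n^2)$ for every $2\le k\le n$.

The earlier algorithm makes every piece worth at least $1/(2n)$ to every agent. We prove that this guarantee costs $\Omega(n^{5/2})$ queries, so an optimal algorithm has to give it up. We also show that, for fixed $\delta\in(0,1]$, the relaxed notion $\delta$-CLB-$n$ of Mehra and Psomas has query complexity $\Theta(n^3)$. Their upper bound was $O(n^6)$.

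## 1 Introduction

Cake cutting, which goes back to Steinhaus [Ste48], asks how to share a divisible resource among $n$ agents who disagree about which parts of it are valuable. The resource is the interval $[0,1]$, and agent $i$ evaluates it with her own probability measure $V_i$. An algorithm learns about these measures through the queries of Robertson and Webb [RW98, WS07], and its cost is the number of queries it makes.

For *proportionality*, where each agent must receive value at least $1/n$, the deterministic complexity is $\Theta(n\log n)$ [EP84, EP11]. For *envy-freeness*, where no agent may prefer another agent's piece, Procaccia [Pro09] proved an $\Omega(n^2)$ lower bound. Polynomial upper bounds appeared only recently [MS26, Azi26].

Mehra and Psomas [MP25] defined a hierarchy between these two notions. Its first level, CHB-$1$, is proportionality. Its last level, CHB-$n$, holds in every complete envy-free allocation. Their main theorem computes a CHB-$n$ allocation with $O(n^4)$ queries, and they proved an $\Omega(n^2)$ lower bound for CHB-$2$. In this paper we determine the complexity of every level above the first.

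### 1.1 Our contributions

Our main result, Theorem 1, is a deterministic algorithm that computes a CHB-$n$ allocation with $O(n^2)$ queries. It is exact and needs no extra assumption on the valuations. Thus the hierarchy has a single jump in complexity, from $\Theta(n\log n)$ at $k=1$ to $\Theta(n^2)$ at all $k\ge2$.

| Requirement | [MP25] | This paper |
|---|---|---|
| CHB-$k$, $2\le k\le n$ | $\Omega(n^2)$ and $O(n^4)$ | $\Theta(n^2)$ |
| $V_i(A_j)\ge 1/(2n)$ for all $i,j$ | $O(n^4)$ | $\Omega(n^{5/2})$ and $O(n^3)$ |
| $\delta$-CLB-$n$, fixed $\delta\in(0,1]$ | $O(n^6)$ | $\Theta(n^3)$ |

Like [MP25], we first form $n$ bundles and a residue, and then use the residue to top the bundles up. Unlike them, we allow some bundles to be worthless to some agents. In Section 3 we show that an agent can be compensated for this. It suffices to raise her own value by an amount proportional to the *variance* of her values for the bundles.

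In Section 4 we show how to pay this compensation. We cut the cake into $O(n)$ cells of nearly equal average value, and every agent evaluates every cell. The agents' disagreement about the cells has two effects. It creates variance among the bundles, but a suitable shuffle makes this variance a small fraction of the disagreement. It also creates a surplus, because parts of the residue can go to the agents who like them most. We choose the residue so that the surplus exceeds the total compensation.

If the disagreement is at least inverse polynomial, the remaining surplus absorbs all rounding errors. Otherwise every bundle is good for everyone, and the last phase of [MP25] finishes the job.

In Section 5 we recall the quadratic lower bound, in a form that also covers zero-error randomized algorithms (Theorem 2). We then prove that making every piece worth $\alpha/n$ to everyone costs $n^{2+\Omega(1)}$ queries for every constant $\alpha>0$ (Theorem 3). In Section 6 we apply our tools to $\delta$-CLB-$n$ (Theorem 4).

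The constants in Theorem 1 are very large, and we have not optimized them. We leave open whether algorithms that may err with small probability can compute CHB allocations with $o(n^2)$ queries.

### 1.2 Related work

To our knowledge, $O(n^4)$ was the best bound in the literature for CHB-$k$, for every $k\ge2$. Envy-free protocols also produce CHB-$n$ allocations, but at a higher cost. The first bounded protocol [AM16] was followed by one with $n^{O(1)}2^n$ queries [YB26], and then by randomized protocols with polynomially many expected queries [MS26, FH26]. Aziz [Azi26] gives a deterministic protocol with $O(n^6\log n)$ queries. He also reports a note of Mackenzie and Suzuki with $\widetilde O(n^5)$ expected queries.

Several of our ingredients are known. Dubins and Spanier [DS61] showed that disagreement lets everyone receive more than $1/n$. The rule that shares each point in proportion to the agents' densities is analyzed by Chèze and Amodei [CA17]. Paying compensation out of a reserved part of the cake, guided by a table of values, appears in [MS26, FH26]. We use the Beck–Fiala theorem [BF81] and the unequal-shares protocol of Cseh and Fleiner [CF20] as black boxes.

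Alon and Graur [AG21] compute approximately equal splittings by rounding fractional ones, and Aziz [Azi26] adapts their method to Robertson–Webb queries. That approach depends only logarithmically on the precision. Our Theorem 4 has a worse dependence on the precision, and its purpose is to identify the exponent of $n$.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$ be the set of agents, with $n\ge2$. Each valuation $V_i$ is a probability measure on $[0,1]$ with a density. We write $\bar V=\frac1n\sum_iV_i$.

A *piece* is a finite union of intervals. We ignore single points and write $|X|$ for the length of a piece $X$. An *allocation* $A=(A_1,\dots,A_n)$ consists of disjoint pieces, and it is *complete* if they cover the cake. For $S\subseteq N$, let $A_S=\bigcup_{j\in S}A_j$.

We write $z^+=\max(z,0)$. We will use the inequality
$$(z-a)^+\le \frac{z^2}{4a}\qquad(a>0).\tag{1}$$

### 2.1 Robertson–Webb Model

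The query $\mathrm{Eval}_i(x,y)$ returns $V_i([x,y])$. The query $\mathrm{Cut}_i(x,v)$ returns the leftmost $y\ge x$ with $V_i([x,y])=v$. Computation between queries is free. A *zero-error* algorithm may use randomness but never outputs an incorrect allocation. Its cost is its expected number of queries on the worst instance.

### 2.2 Fairness notions

Both definitions are from [MP25]. We include completeness in them.

**Definition 1 (CHB-$k$).** A complete allocation $A$ is CHB-$k$ if, for all $S\subseteq N$ with $|S|\le k$ and all $i\in S$, we have $V_i(A_{N\setminus S})\le\frac{n-|S|}{n-|S|+1}$. Equivalently,
$$V_i(A_S)\ge\frac1{n-|S|+1}.\tag{2}$$

**Definition 2 ($\delta$-CLB-$n$).** A complete allocation $A$ is $\delta$-Complement Linearly Bounded ($\delta$-CLB-$n$) if it is proportional and $V_i(A_{N\setminus S})\le(1+\delta)\frac{n-|S|}{n}$ whenever $|S|\ge2$ and $i\in S$.

## 3 A Sufficient Condition for CHB-$n$

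The next lemma lets an agent trade uniformity of the pieces against her own value. Its proof is essentially that of Cantelli's inequality.

**Lemma 1.** Let $A$ be a complete allocation and let $i\in N$. Let $y_1,\dots,y_n$ be real numbers with mean $\bar y\ge0.7$ and variance $\tau=\frac1n\sum_j(y_j-\bar y)^2$. Suppose that
$$nV_i(A_j)\ge y_j\ \text{ for all }j,\qquad nV_i(A_i)\ge1+25\tau .$$
Then (2) holds for every $S$ containing $i$.

*Proof.* Let $T=S\setminus\{i\}$ and $t=|T|$. We must show that $nV_i(A_S)\ge1+\frac t{n-t}$. This is immediate for $t=0$, and it follows from completeness for $t=n-1$.

Let $1\le t\le n-2$. If $\sum_{j\in T}y_j\ge t/2$, we are done, since $t/2\ge t/(n-t)$. Otherwise, Cauchy–Schwarz gives
$$\frac t5<\sum_{j\in T}(\bar y-y_j)=\sum_{j=1}^n\Big(\mathbf 1_{j\in T}-\frac tn\Big)(\bar y-y_j)\le\sqrt{\tau\,t(n-t)} .$$
Hence $\frac t{n-t}<25\tau$, and $A_i$ alone is valuable enough. ∎

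## 4 An Algorithm for CHB-$n$

In this section we prove the main theorem. We fix the constants
$$\epsilon=10^{-3},\qquad K=10^5,\qquad C=10^{10}.$$

### 4.1 Four subroutines

The first subroutine builds a common grid. We call its intervals *cells*, and we identify a set of cells with its union.

**Lemma 2.** For every integer $M\ge1$, we can use $O(nM)$ queries to partition the cake into $M$ cells $c$ with $\frac{1-\epsilon}M\le\bar V(c)\le\frac{1+\epsilon}M$, and to learn every $V_i(c)$.

*Proof.* Let $q=M/\epsilon$. Every agent marks her quantiles $1/q,2/q,\dots,1$. Sort all $nq$ marks, with multiplicity. For $1\le s<M$, let $z_s$ be the mark of rank $ns/\epsilon$. Put $z_0=0$ and $z_M=1$.

The number $qV_i([0,z])$ is at least the number of $i$'s marks in $[0,z]$. It is at most one plus the number of her marks in $[0,z)$. Summing over $i$ gives
$$\frac sM\le\bar V([0,z_s])\le\frac{s+\epsilon}M .$$
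The intervals $[z_{s-1},z_s]$ are therefore suitable cells. Every agent evaluates each of them. ∎

The next two subroutines make no queries. The Beck–Fiala theorem [BF81] states that if every column of a real matrix $G$ has $\ell_1$-norm at most $1$, then $\|G\sigma\|_\infty\le2$ for some vector $\sigma$ with entries $\pm1$.

**Lemma 3.** Let $Q$ be a set of cells whose cardinality is divisible by $2^d$. Let $U_1,\dots,U_m$ be nonnegative additive functions with $\sum_hU_h(c)\le\Delta$ for every cell $c$. We can halve $Q$ recursively $d$ times, always into sets of equal cardinality, so that every set $Q'$ at depth $s\le d$ satisfies
$$|U_h(Q')-2^{-s}U_h(Q)|\le4\Delta\qquad\text{for all }h.$$

*Proof.* To halve a set, pair up its cells. Give the pair $(c,c')$ the column $(U_h(c)-U_h(c'))_h$, which has $\ell_1$-norm at most $2\Delta$. The Beck–Fiala signs tell us which cell of each pair goes into the first half. The two halves then differ by at most $4\Delta$ in each $U_h$, so each is within $2\Delta$ of half the total. The accumulated error is at most $2\Delta(1+\frac12+\frac14+\cdots)=4\Delta$. ∎

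**Lemma 4.** For $i\in N$ and $1\le r\le L$, let $a_i^r\in\mathbb R^n$ be a vector whose coordinates sum to zero. There are permutation matrices $P_1,\dots,P_L$ such that, for all $i\in N$ simultaneously,
$$\Big\|\sum_rP_ra_i^r\Big\|_2^2\le3\sum_r\|a_i^r\|_2^2 .$$

*Proof.* Choose the $P_r$ independently and uniformly at random. Put
$$s_i=\sum_r\|a_i^r\|^2,\qquad X_i=\sum_{r<r'}\langle P_ra_i^r,P_{r'}a_i^{r'}\rangle .$$
The left side of the desired inequality is $s_i+2X_i$.

Let $a$ and $b$ have coordinate sum zero, and let $P$ be a uniform permutation matrix. Then $\mathbb E[Pa]=0$ and $\mathbb E[(Pa)_j^2]=\|a\|^2/n$. For $j\ne k$ we have $\mathbb E[(Pa)_j(Pa)_k]=-\|a\|^2/(n(n-1))$. It follows that $\mathbb E\langle Pa,b\rangle^2=\|a\|^2\|b\|^2/(n-1)$.

The product of two distinct terms of $X_i$ has expectation zero, because some $P_r$ occurs in only one of them. Therefore $\mathbb E X_i^2\le s_i^2/(2(n-1))$, and
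$$\mathbb E\sum_{i:\,s_i>0}\frac{X_i^2}{s_i^2}\le\frac n{2(n-1)}\le1 .$$
Some outcome thus has $|X_i|\le s_i$ for every $i$. ∎

The last subroutine turns a fractional allocation of cells into actual pieces. It uses the following result of Cseh and Fleiner [CF20]. If $k$ agents have positive integer demands $d_i$ with sum $Z$, then $O(k\log Z)$ queries suffice to divide an interval so that each agent $i$ gets at least a $d_i/Z$ fraction of her value for it. An agent who values the interval at zero can be simulated by the length measure.

**Lemma 5.** Let $R$ be a set of $m$ cells with known values, and let $Z>n$ be an integer. Let $x_{ic}\ge0$ satisfy $\sum_ix_{ic}\le1$ for each $c\in R$. With $O((m+n)\log Z)$ queries we can allocate all of $R$ so that every agent $i$ receives value at least
$$\sum_{c\in R}x_{ic}V_i(c)-\frac{V_i(R)}Z .$$

*Proof.* Consider the nonnegative matrices with the same $m$ column sums as $x$ and the same $n$ values $\sum_cx_{ic}V_i(c)$. A vertex of this polytope has at most $m+n$ nonzero entries.

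Round the entries of such a vertex down to multiples of $1/Z$. This costs agent $i$ at most $V_i(R)/Z$. Give the unassigned fraction of each cell to agent $1$. There are now at most $2m+n$ nonzero entries. In each cell, run the Cseh–Fleiner protocol among the agents with a nonzero entry. ∎

### 4.2 The algorithm

**Algorithm 1: finding a CHB-$n$ allocation.**

1. *Grid.* Apply Lemma 2 with $M=4Cn$. For each cell $c$, put $p_c=\bar V(c)$ and $f_i(c)=V_i(c)/p_c$.

2. *Truncation.* Let $\theta_i$ be the least $\theta\ge K$ with $V_i(\{c:f_i(c)>\theta\})\le\epsilon$. Put $g_i(c)=\min(f_i(c),\theta_i)$ and $H_i=\{c:f_i(c)\ge\theta_i\}$.

3. *Residue.* Halve the set of cells twice, applying Lemma 3 to the $2n$ functions $V_i(\cdot)$ and $V_i(\cdot\cap H_i)$. This gives quarters $Q_1,\dots,Q_4$ of $Cn$ cells each. Put
$$\mu_{i\ell}=\frac{V_i(Q_\ell)}{\bar V(Q_\ell)},\qquad W_{i\ell}=\sum_{c\in Q_\ell}p_c\,(f_i(c)-\mu_{i\ell})^2,\qquad D_{i\ell}=\min(W_{i\ell},0.1).$$
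Number the quarters so that $\sum_iD_{i\ell}$ is largest for $\ell=4$, and call this largest sum $D$. The residue is $R=Q_4$.

4. *Bundles.* Split each of $Q_1,Q_2,Q_3$ into $C$ rows of $n$ cells. Let $a_i^r$ list the values of $g_i$ on row $r$, minus their mean. Permute the rows according to Lemma 4. The bundle $B_j$ consists of the $j$-th cell of every row. Put
$$y_{ij}=\frac{1-\epsilon}{4C}\sum_{c\in B_j}g_i(c).$$
Let $\bar y_i$ and $\tau_i$ be the mean and variance of $y_{i1},\dots,y_{in}$.

5. *If $D\le1/(1000M)$,* do the following for $j=1,\dots,n-1$. Every remaining agent $i$ marks the shortest prefix $P$ of the unallocated part of $R$ with $V_i(B_j\cup P)=1/n$. An agent with the leftmost mark takes $B_j\cup P$ and leaves. The last agent takes everything that is left.

6. *If $D>1/(1000M)$,* put $\rho_i=V_i(R)$ and $\Gamma_i=\sum_{c\in R}p_cf_i(c)^2$, and define
$$e_{ij}=\frac2{\rho_i}\Big(1+25\tau_i-nV_i(B_j)-\frac{\Gamma_i}2\Big)^+ .$$
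Choose a permutation $\pi$ that minimizes $\sum_ie_{i\pi(i)}$, and give $B_{\pi(i)}$ to agent $i$. Allocate $R$ by Lemma 5, with $Z=\lceil n^2/D\rceil$ and
$$x_{ic}=\frac1{2n}\Big(f_i(c)+e_{i\pi(i)}+\frac{2D}n\Big).$$

The number $D$ measures the disagreement within the residue. In Step 6, half of each residue cell is shared in proportion to the agents' values for it. If agent $i$ also holds $B_j$, then $e_{ij}/(2n)$ is the further fraction of every residue cell that she needs in order to meet the condition of Lemma 1. Step 5 is a variant of the last phase of the algorithm in [MP25].

**Theorem 1.** Algorithm 1 computes a CHB-$n$ allocation using $O(n^2)$ queries.

*Proof.* **Query complexity.** Step 1 makes $O(n^2)$ queries, and Steps 2–4 make none.

Step 5 asks for $O(n^2)$ marks. The unallocated part of $R$ always has the form $R\cap[z,1]$, and all cell values are known. A mark therefore costs at most one Eval, in the cell containing $z$, and one Cut.

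In Step 6 we have $1/(1000M)<D\le n/10$, so $n<Z=O(n^3)$. Lemma 5 then uses $O(n\log n)$ queries.

**Correctness.** We first record some facts about the grid. For every cell, $\sum_if_i(c)=n$. For every quarter, $\sum_i\mu_{i\ell}=n$.

The functions in Step 3 sum to at most $2np_c\le1/C$ on each cell. By Lemma 3, every $V_i(Q_\ell)$, and hence also $\bar V(Q_\ell)$, is within $4/C$ of $1/4$. Writing $\rho_i=V_i(R)$, we obtain
$$0.249\le\rho_i\le0.251,\qquad|\mu_{i\ell}-1|\le\epsilon,\qquad V_i(R\cap H_i)\ge\frac{V_i(H_i)}4-\frac4C.\tag{3}$$

Let $\lambda=\frac{1+\epsilon}{1-\epsilon}<1.003$. Lemma 2 gives $np_c/\lambda\le\frac{1-\epsilon}{4C}\le np_c$. Therefore
$$y_{ij}\le n\sum_{c\in B_j}p_cg_i(c)\le\lambda y_{ij},\qquad\text{and in particular}\qquad y_{ij}\le nV_i(B_j).\tag{4}$$

**Claim 1.** For every $i$, we have $0.7\le\bar y_i\le0.751$ and $\tau_i\le\frac1C\sum_{\ell=1}^3\min(W_{i\ell},\theta_i)$.

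*Proof.* Truncating $f_i$ to $g_i$ removes value at most $\epsilon$. Averaging (4) over $j$ thus gives
$$\frac{1-\rho_i-\epsilon}\lambda\le\bar y_i\le1-\rho_i,$$
and the first assertion follows from (3).

The vector $(y_{ij}-\bar y_i)_j$ equals $\frac{1-\epsilon}{4C}\sum_rP_ra_i^r$. By Lemma 4,
$$\tau_i\le\frac3n\Big(\frac{1-\epsilon}{4C}\Big)^2\sum_r\|a_i^r\|^2\le\frac1C\cdot\frac{1-\epsilon}M\sum_r\|a_i^r\|^2 .$$
Each row lies within one quarter. Replacing the mean of a row by another constant can only increase its sum of squared deviations. Since $p_c\ge(1-\epsilon)/M$, any constants $z_1,z_2,z_3$ satisfy
$$\tau_i\le\frac1C\sum_{\ell=1}^3\sum_{c\in Q_\ell}p_c\,(g_i(c)-z_\ell)^2 .$$
With $z_\ell=\mu_{i\ell}$, the inner sum is at most $W_{i\ell}$, because $\mu_{i\ell}\le\theta_i$. With $z_\ell=0$, it is at most $\theta_i\sum_cp_cf_i(c)=\theta_i$. Take the better choice in each quarter. ∎

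*The case $D\le1/(1000M)$.* By the choice of $R$, every $D_{i\ell}$ is at most $D<0.1$. Hence $W_{i\ell}=D_{i\ell}\le1/(1000M)$.

For each $c\in Q_\ell$ this gives $(f_i(c)-\mu_{i\ell})^2\le1/999$, so $0.96\le f_i(c)\le1.04$. A bundle has $3C$ cells, so $n\bar V(B_j)$ lies between $\frac34(1-\epsilon)$ and $\frac34(1+\epsilon)$. Therefore
$$0.7\le nV_i(B_j)\le1\qquad\text{for all }i,j.$$

We claim that when $k$ agents remain in Step 5, each of them values the unallocated cake at $k/n$ or more. This holds initially. Suppose it holds when $B_j$ is offered. The other $k-1$ unallocated bundles are worth at most $(k-1)/n$, and $B_j$ is worth at most $1/n$. So every remaining agent can make her mark. The piece that is taken is worth at most $1/n$ to each of them, which preserves the claim.

The allocation is thus complete and proportional, and every piece contains a bundle. Lemma 1, with all $y_j=0.7$, shows that it is CHB-$n$.

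*The case $D>1/(1000M)$.* We must show that the residue can cover all the payments $e_{i\pi(i)}$. Write $\mu_i=\mu_{i4}$ and $E_i=D_{i1}+D_{i2}+D_{i3}$. Expanding the square in $W_{i4}$ gives
$$\Gamma_i=\rho_i\mu_i+W_{i4}.\tag{5}$$

**Claim 2.** For every agent $i$,
$$\frac1n\sum_{j=1}^ne_{ij}\le2-\mu_i-3D_{i4}+\frac{E_i}3 .$$

*Proof.* Suppose first that $\theta_i>K$. The minimality of $\theta_i$ gives $V_i(H_i)>\epsilon$. By (3),
$$\frac{\Gamma_i}2\ge\frac{\theta_i}2\,V_i(R\cap H_i)\ge10^{-4}\theta_i\ge1+\frac{75\theta_i}C\ge1+25\tau_i ,$$
where the last step uses Claim 1. So every $e_{ij}$ is zero. The right side of the claim is at least $2-1.001-0.3>0$.

Now suppose that $\theta_i=K$. Since $\min(W_{i\ell},K)\le10K\,D_{i\ell}$, Claim 1 gives
$$\tau_i\le10^{-4}E_i.\tag{6}$$

Next we bound the value removed by truncation. Put $h_j=n\sum_{c\in B_j}p_c(f_i(c)-K)^+$. The sum $\sum_{c\in Q_\ell}p_c(f_i(c)-K)^+$ is at most $\epsilon$ by Step 2. It is also at most $W_{i\ell}/K$, by (1) with $z=f_i(c)-\mu_{i\ell}$ and $a=K-\mu_{i\ell}\ge K/4$. Hence it is at most $0.01D_{i\ell}$, and
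$$\frac1n\sum_jh_j\le0.01E_i.\tag{7}$$

Put $b_j=nV_i(B_j)$ and $u=1-\frac12(\rho_i\mu_i+D_{i4})$. By (3) and Claim 1, we have $u\ge0.82\ge\lambda\bar y_i+0.05$. By (4), we have $b_j\le\lambda y_{ij}+h_j$. Using (1) again,
$$(b_j-u)^+\le h_j+\big(\lambda(y_{ij}-\bar y_i)-0.05\big)^+\le h_j+6(y_{ij}-\bar y_i)^2.\tag{8}$$

By (5), we have $1-\Gamma_i/2\le u$. Therefore
$$\frac{\rho_i}2\,e_{ij}\le25\tau_i+(u-b_j)^+=25\tau_i+u-b_j+(b_j-u)^+ .$$
The mean of the $b_j$ is $1-\rho_i$. Averaging over $j$ and applying (6)–(8) gives
$$\frac{\rho_i}2\cdot\frac1n\sum_je_{ij}\le\rho_i-\frac{\rho_i\mu_i+D_{i4}}2+0.0131E_i .$$
Multiply by $2/\rho_i$, and use $1/\rho_i\ge3$ and $2/\rho_i\le9$. ∎

We have $\sum_i\mu_i=n$ and $\sum_iD_{i4}=D$. The choice of $R$ gives $\sum_iE_i\le3D$. Summing Claim 2 over $i$ yields
$$\frac1n\sum_{i,j}e_{ij}\le2n-n-3D+D=n-2D .$$
The left side is the expected value of $\sum_ie_{i\pi(i)}$ for a uniformly random permutation $\pi$. So the minimizing permutation satisfies $\sum_ie_{i\pi(i)}\le n-2D$. For every $c\in R$ we obtain
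$$\sum_ix_{ic}\le\frac{n+(n-2D)+2D}{2n}=1 .$$

Lemma 5 therefore applies, and the resulting allocation is complete. Since $Z\ge n^2/D$,
$$nV_i(A_i)\ge nV_i(B_{\pi(i)})+\frac{\Gamma_i}2+\frac{\rho_i}2\,e_{i\pi(i)}+\frac{\rho_iD}n-\frac{n\rho_i}Z\ge1+25\tau_i .$$
Moreover, (4) gives $nV_i(A_j)\ge y_{i\pi(j)}$ for all $j$. The numbers $y_{i\pi(j)}$ have mean $\bar y_i\ge0.7$ and variance $\tau_i$. By Lemma 1, the allocation is CHB-$n$.

This completes the proof of Theorem 1. ∎

## 5 Lower Bounds

Each bound in this section holds for every execution on one fixed instance. It therefore applies to deterministic and zero-error algorithms alike.

Fix an execution, and let $q_i$ be the number of queries to agent $i$. The points that occur in these queries and their answers divide the cake into at most $2q_i+1$ intervals. Following Procaccia [Pro09], we call them the *active intervals* of $i$. The next lemma is a form of his adversary argument.

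**Lemma 6.** Fix $i\in N$ and $S\subseteq N$.

- If the algorithm guarantees $V_i(A_S)\ge a$ on all instances, then the active intervals of $i$ contained in $A_S$ have total value at least $a$ to her.
- If it guarantees $V_i(A_S)\le a$ on all instances, then the active intervals of $i$ that overlap $A_S$ have total value at most $a$ to her.

*Proof.* In every active interval not contained in $A_S$, move all of $i$'s value to the part outside $A_S$. Call the resulting valuation $V'$. For $0<\eta\le1$, the valuation $\eta V_i+(1-\eta)V'$ gives the same answers as $V_i$. In particular, since $\eta>0$, the answers to Cut queries are still the leftmost valid points. The output is therefore the same, and letting $\eta\to0$ proves the first statement. For the second, move the value into $A_S$ instead. ∎

The following bound is due to Mehra and Psomas [MP25]. We include a proof to show that it covers zero-error algorithms.

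**Theorem 2.** Computing a CHB-$2$ allocation requires at least $n(n-1)/2$ queries.

*Proof.* Let all valuations be uniform. Proportionality forces $|A_i|=1/n$ for every $i$. By Lemma 6, $A_i$ is then a union of active intervals of $i$.

For $j\ne i$, the active intervals of $i$ inside $A_i\cup A_j$ have total length at least $1/(n-1)>1/n$. So one of them lies inside $A_j$. Hence $2q_i+1\ge n$ for every $i$. ∎

**Corollary 1.** For all $2\le k\le n$, the deterministic and zero-error query complexities of CHB-$k$ are $\Theta(n^2)$.

The algorithm of [MP25] ensures that $V_i(A_j)\ge1/(2n)$ for all $i,j$. The next theorem, with $d=2$, shows that this requires $\Omega(n^{5/2})$ queries.

**Theorem 3.** Fix an integer $d\ge1$ and a constant $\alpha>1/(d+1)$. Any algorithm that guarantees $V_i(A_j)\ge\alpha/n$ for all $i,j\in N$ makes $\Omega(n^{2+1/d})$ queries.

*Proof.* Choose a constant $\eta>0$ so small that $\beta=\alpha(1-2\eta)-3\eta$ satisfies $(1-\eta)\beta>1/(d+1)$ and $\eta<1/2$. Let $n$ be large, and put $L=\lfloor(n/(d+1))^{1/d}\rfloor$.

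For each level $\ell=0,\dots,d$, divide the cake into $L^\ell$ equal intervals. For each of these intervals, create $L^{d-\ell}$ agents whose valuations are uniform on it. Any remaining agents are uniform on the whole cake.

A *run* is a maximal interval contained in one output piece. Put $s_\ell=L^{-\ell}/(\eta n)$. A run has *type* $\ell$ if its length lies in $(s_{\ell+1},s_\ell]$.

Consider a level-$\ell$ agent $i$ with interval $I$, and suppose that $q_i\le\eta^2nL$. At most $\eta n+2\le2\eta n$ runs longer than $s_\ell$ overlap $I$. So at least $(1-2\eta)n$ pieces have no such run. By Lemma 6, the active intervals of $i$ contained in these pieces cover at least an $\alpha(1-2\eta)$ fraction of $I$.

Each of these active intervals lies in a single run. Those lying in runs of length at most $s_{\ell+1}$ have total length at most $(2q_i+1)s_{\ell+1}\le3\eta|I|$. Hence runs of type $\ell$ cover at least a $\beta$ fraction of $I$.

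Suppose the algorithm makes at most $\eta^3nL^{d+1}$ queries. Then at most $\eta L^d$ agents have $q_i>\eta^2nL$. At each level, the argument above therefore applies to at least a $1-\eta$ fraction of the intervals. Each of the $d+1$ types then covers length at least $(1-\eta)\beta>1/(d+1)$, which is impossible. Finally, $nL^{d+1}=\Theta(n^{2+1/d})$. ∎

## 6 Tight Bounds for Relaxations of CLB-$n$

For fixed $\delta$, Mehra and Psomas compute a $\delta$-CLB-$n$ allocation with $O(n^6)$ queries. The tools above identify the correct exponent.

**Theorem 4.** Let $0<\delta\le1$. A complete proportional allocation with $|V_i(A_j)-1/n|\le\delta/n$ for all $i,j$ can be computed with $O(n^3\delta^{-1}\log(2/\delta))$ queries. Such an allocation is $\delta$-CLB-$n$. Conversely, every deterministic or zero-error algorithm for $\delta$-CLB-$n$ makes $\Omega(n^3)$ queries.

*Proof.* **Upper bound.** Let $b\ge n$ be a power of two, to be chosen below. Apply Lemma 2 with $M=bn$, so that $\sum_iV_i(c)\le2/b$ for every cell.

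Use Lemma 3 to halve the cells recursively into $b$ blocks. The blocks are the leaves of a binary tree, and a node with $2^s$ leaves has value within $8/b$ of $2^s/b$ for every agent. Arrange the blocks in tree order, rescaling each to length $1/b$. Since all cell values are known, a query on this rearranged cake costs $O(1)$ real queries.

An interval $J$ of the rearranged cake consists of $O(\log(2+b|J|))$ tree nodes and at most two partial blocks. Hence, for an absolute constant $\kappa$,
$$\big|V_i(J)-|J|\big|\le\frac{\kappa\log(2+b|J|)}b\qquad\text{for all }i.\tag{9}$$

Run the proportional protocol of Even and Paz [EP84] on the rearranged cake. In a call with $k\ge2$ agents and an interval $J$, each agent marks a $\lfloor k/2\rfloor/k$ fraction of her value for $J$. The interval is cut at the $\lfloor k/2\rfloor$-th mark from the left. The $\lfloor k/2\rfloor$ agents with the leftmost marks recurse on the left part, and the others recurse on the right part.

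Let $J'$ be either part, and let $k'$ be its number of agents, so that $k/3\le k'\le2k/3$. The agent $i$ whose mark was used has $V_i(J')/k'=V_i(J)/k$. If $|J|\le2k/n$, then (9) gives
$$\Big|\frac{|J'|}{k'}-\frac{|J|}k\Big|\le\frac{4\kappa\log(2+2kb/n)}{bk}.$$
Along any branch of the recursion, $k$ decreases geometrically. The right sides therefore sum to $O(\log(2b/n)/b)$.

Choose $b=\Theta(n\delta^{-1}\log(2/\delta))$ large enough that this sum and $\kappa\log(2+2b/n)/b$ are both at most $\delta/(2n)$. By induction, every call satisfies $\big||J|/k-1/n\big|\le\delta/(2n)$, and in particular $|J|\le2k/n$. Applying (9) to the final pieces gives $|V_i(A_j)-1/n|\le\delta/n$. Summing over $j\notin S$ gives $\delta$-CLB-$n$. The number of queries is $O(nM+n\log n)=O(n^2b)$.

**Lower bound.** Let $n\ge10$ and $m=\lfloor n/10\rfloor$. For $a\le m$, agent $a$ is uniform on $I_a=[\frac{a-1}m,\frac am]$. The other agents are uniform on $[0,1]$.

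Taking $S=N\setminus\{j\}$ in Definition 2 gives $V_i(A_j)\le2/n$ for all $i\ne j$. Thus $|A_j|\le2/n$ for every $j$, and $|A_j\cap I_a|\le2/(nm)$ for $j\ne a$.

Fix an agent $i>m$. Cut her active intervals at the endpoints of the intervals $I_a$, obtaining at most $2q_i+m$ intervals $J$. Let $k_J$ count the pieces other than $A_i$ that overlap $J$. Applying Lemma 6 to each $A_j$ with $j\ne i$ gives $\sum_Jk_J|J|\le2$.

For $J\subseteq I_a$, put $J'=J\setminus(A_i\cup A_a)$. Then $k_J\ge nm|J'|/2$, and $\sum_J|J'|\ge1-2(m+1)/n\ge1/2$. By Cauchy–Schwarz,
$$2\ge\frac{nm}2\sum_J|J'|^2\ge\frac{nm}{8(2q_i+m)} .$$
So $q_i=\Omega(n^2)$ for each of the $n-m$ agents $i>m$. ∎
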